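\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\av}{\mathbb{E}\,}
\newcommand{\HH}{\mathcal{H}}

\title{\bf The price of an Einstein-Rosen bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two black holes that share an Einstein-Rosen bridge, and are also entangled with radiation, are in a mixed state. Their entropies then no longer count the Bell pairs needed to build the bridge. In random tensor networks of arbitrary shape, we prove that the cost of building it exactly is the area of its narrowest cross section, even when many copies are built together.

When errors are allowed we prove a lower bound on the cost in terms of a minimal three-way surface. It equals the cross section in a range of cases, including a model of two black holes that have radiated up to a third of their entropy. We also prove that the squashed entanglement is half the mutual information.
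\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Entanglement is a resource. Alice and Bob cannot make it by local operations and classical communication (LOCC), so every state they might want to share has a price in Bell pairs. Maldacena and Susskind \cite{MS} observed that Einstein-Rosen bridges seem to behave in the same way, and proposed that the two notions are one, ER = EPR. For two black holes in a pure state the rate of exchange is known. The price is the entanglement entropy, which is the area of the neck of the bridge divided by $4G_N$ \cite{RT}.

Black holes radiate, however, and then the pair is not in a pure state. We will call Alice's black hole $A$, Bob's $B$, and the radiation $C$. The entropy of $A$ now includes its entanglement with $C$, and the mutual information of $A$ and $B$ might be due to classical correlations. If Charlie collects the radiation, there might even be a finely tuned measurement with which he disentangles the black holes. In that case Alice and Bob could have prepared their state for free, although its geometry is connected. The effect of measuring all the radiation was one of the questions left open in \cite{MS}.

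Here we will show that this does not happen in random tensor networks \cite{RTN}, the standard model for gravitational states of fixed area \cite{Fixed}. A bond of dimension $D$ carries an area $\log D$ in units of $4G_N$. Let $a,b,c$ count the bonds on the minimal surfaces of $A,B,C$. Let $w$ count those on the narrowest cross section of the bridge, and $t$ those on the smallest surface that separates all three systems. For any fixed network at large $D$, with the radiation represented by its unique minimal surface, we prove that
\begin{align}
E_{\rm exact}&=w\log D-O(1), \label{one}\\
w\log D\;\ge\; E_F\;\ge\;E_C&\ge (t-c)\log D-O(\log\log D), \label{two}\\
E_{sq}&=\tfrac12(a+b-c)\log D+O(\log\log D). \label{three}
\end{align}
Here $E_{\rm exact}$ is the cost per copy of preparing $\rho_{AB}$ with no error, and $E_C$ is the cost per copy with an error that vanishes in the limit of many copies. $E_F$ is the entanglement of formation and $E_{sq}$ the squashed entanglement. Since $t>c$ precisely when $w>0$, both costs are of order $1/G_N$ if there is a bridge and vanish if there is none.

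The cross section was introduced in \cite{EW} as a conjectured dual of the entanglement of purification. Akers, Faulkner, Lin and Rath bounded that quantity from below by $t-c$ \cite{AFLR}, and have recently proved that the reflected entropy is twice the cross section \cite{AFLR4}. Both quantities can be large for unentangled states, so they do not bound the cost from below. The closest work to ours is that of Mori and Yoshida. They proposed that $E_F$ is the cross section \cite{MY1}, as was known for one copy of a single random tensor \cite{HLW}. They also proposed that the relative entropy of entanglement is $t-c$. They proved the lower bound, which also bounds $E_F$, for one copy of a network of one or two tensors, and for three tensors in a certain regime \cite{MY2}. Those proofs use a union bound over states. Equations \eqref{one} and \eqref{two} hold for any number of tensors and any number of copies. The number of copies matters, because joint preparation can be cheaper than separate preparation \cite{TH,Hastings}. See \cite{Mont} for earlier bounds on many copies of a single tensor, and \cite{OKF} for its exact cost under the larger class of PPT operations.

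That $E_{sq}$ should be comparable to the mutual information was suggested in \cite{HHM}. The value \eqref{three} was obtained in \cite{UZ} by assuming that the optimal extension is geometric. We remove this assumption using an idea of Lami \cite{Lami}.

We do not close the gap in \eqref{two} when $t-c<w$. All of our results are theorems about tensor networks; we have not derived them from a gravitational path integral.

\section{Bridges in Tensor Networks}

\subsection{The model}

Take a finite graph, with parallel edges allowed and no loops. It has three terminal vertices $A,B,C$ and $v\ge1$ bulk vertices. Each edge carries an index with $D$ values. At each bulk vertex we put a tensor whose entries are independent standard complex Gaussians. We contract the internal edges and include a factor $D^{-1/2}$ for every edge. This gives a state $|\Psi\rangle$ on the edges that end at the terminals. We regard it as a linear map
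\be
V:\HH_C\to\HH_A\otimes\HH_B,\qquad \rho=\rho_{AB}=VV^\dagger/Z,\qquad Z=\tr V^\dagger V .
\ee
Logarithms are natural, $\|\cdot\|$ is the operator or vector norm, and constants depend only on the graph.

We take the edges ending on $C$ to be its unique minimal cut, so that $\dim\HH_C=D^c$. Explicitly, for every nonempty set $U$ of bulk vertices,
\be
\#\{\text{edges from $U$ to $C$}\}\;<\;\#\{\text{other edges leaving $U$}\}. \label{wedge}
\ee
In other words, the network is the entanglement wedge of $AB$. Any network in which $C$ has a unique minimal cut takes this form when we discard the part beyond the cut. In appendix \ref{outside} we check that discarding it does not affect \eqref{two}, \eqref{three}, or the lower bound in \eqref{one}.

Averages are computed by Wick's theorem \cite{RTN}. Contract $k$ copies of $\Psi$ with $k$ copies of its conjugate, pairing the indices at the terminals by permutations $\pi_A,\pi_B,\pi_C$. The average of the result is
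\be
\sum_{\{g\}}D^{-\mathcal E[g]},\qquad \mathcal E[g]=\sum_{\text{edges }uu'}d(g_u,g_{u'}). \label{wick}
\ee
There is a permutation $g_u\in S_k$ at each bulk vertex, and $g_X=\pi_X$ at the terminals. The distance $d(g,g')$ is the least number of transpositions taking $g$ to $g'$. For example, $\av Z=1$, and the variance of $Z$ is at most $2^v/D$, because every nonempty $U$ has an edge leaving it.

\subsection{Three areas}

The number $a$ is the size of the smallest cut separating $A$ from the other two terminals, and similarly for $b$ and $c$. The cross section $w$ is the smallest cut between $A$ and $B$ after $C$ and its edges have been deleted. We say that there is a bridge if $w>0$. Finally, color every vertex $A$, $B$ or $C$, with each terminal getting its own color. Then $t$ is the least possible number of edges joining different colors.

These areas obey
\be
\tfrac12(a+b-c)\;\le\; t-c\;\le\; w .
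\ee
The first inequality follows by adding the boundaries of the three colored regions. The second follows by cutting the edges of $C$ together with the cross section. If $t=c$, then by \eqref{wedge} no bulk vertex has color $C$ and no edge joins the colors $A$ and $B$, so $w=0$.

We will often use the following fact. If a function $f$ on the vertices equals $f_0\ge0$ at $C$ and vanishes at $A$ and $B$, then
\be
\sum_{\text{edges }uu'}|f(u)-f(u')|=\int d\theta\;\#\{\text{edges leaving the set } f>\theta\}\;\ge\; f_0\,c . \label{level}
\ee
The same holds with the terminals permuted.

\subsection{Two evaporating black holes}\label{evap}

It helps to have an example in mind. Two bulk vertices are joined by $s$ edges, which represent the original bridge. One of them has $s-r$ edges going to $A$, and the other has $s-r$ going to $B$. Each also has $r$ edges going to $C$. Thus each black hole has radiated a fraction $r/s$ of its entropy. Condition \eqref{wedge} says that $r<s/2$, so we are before the Page time. Going through the colorings of the two vertices gives
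\be
w=s-r,\qquad t-c=\min(s-r,\;2s-4r),\qquad \tfrac12(a+b-c)=s-2r. \label{example}
\ee

\section{The Exact Price of a Bridge}

\subsection{Building a bridge by LOCC}

Let $K_n$ be the smallest Schmidt rank of a maximally entangled state from which Alice and Bob can prepare $\rho^{\otimes n}$ exactly by LOCC. The exact cost $E_{\rm exact}$ is the limit of $\frac1n\log K_n$.

There is an obvious procedure. The state $\rho$ is a mixture of the vectors obtained by fixing the indices on the edges of $C$. Each of these is a sum over the $D^w$ index values on the cross section, so it has Schmidt rank at most $D^w$. Alice draws one with the right probability, tells Bob which one it is, and teleports his half to him. Therefore $K_n\le D^{nw}$.

We claim that they cannot do much better. \emph{For all sufficiently large $D$, with probability one, for every $n$ and every nonzero $\phi\in\HH_C^{\otimes n}$,}
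\be
\text{Schmidt rank of }V^{\otimes n}\phi\;\ge\;\big(D/4^{c+1}\big)^{nw}. \label{rank}
\ee
The vector $\phi$ may depend on the tensors in any way. Thus Charlie may know the microscopic state, measure the radiation of many bridges jointly, and postselect on the outcome he likes best. The Schmidt rank between the black holes still obeys \eqref{rank}.

LOCC cannot raise the Schmidt rank in any branch of a protocol \cite{TH}. So $\rho^{\otimes n}$ is a mixture of vectors of Schmidt rank at most $K_n$, and each of them lies in the range of $V^{\otimes n}$. Then \eqref{rank} gives, for every $n$,
\be
w\log D-w(c+1)\log4\;\le\;\tfrac1n\log K_n\;\le\; w\log D ,
\ee
which is \eqref{one}. In the rest of this section we prove \eqref{rank}.

\subsection{One example is enough}

Fix $D$, $n$ and an integer $K\ge0$. The condition that $V^{\otimes n}\phi$ has Schmidt rank at most $K$ is the vanishing of certain minors. These are polynomials in the entries of the tensors, and homogeneous polynomials in $\phi$. By the main theorem of elimination theory, the tensors for which such a system has a solution $\phi\neq0$ are the common zeros of a set of polynomials. So either all tensors admit a solution, or those that do form a set of measure zero.

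A countable union of sets of measure zero has measure zero, so we can treat all $n$ at once. It is therefore enough to find \emph{one} choice of tensors that satisfies \eqref{rank}.\footnote{The strategy of testing a generic rank on a special network, built from edge-disjoint paths, is familiar from quantum max-flow \cite{QMF}. Here we need two families of paths, which in general compete for the same edges.}

\subsection{Small shifts and small phases}\label{shifts}

The example rests on a property of Bell pairs. A superposition of \emph{all} the shifts and phases of a maximally entangled state can be a product state. If we allow only small shifts and small phases, the rank stays large. The argument adapts the triangular construction of Cubitt, Montanaro and Winter \cite{CMW}.

Let $q$ be an odd prime, $\omega=e^{2\pi i/q}$ and $L=\lfloor q/8\rfloor$. Let $x$ and $y$ be vectors over $\mathbb Z_q$, each with at least $r$ components. Consider the matrix
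\be
M(x,y)=\omega^{x_1y_1+\dots+x_ry_r}\sum_{j,l}f(j,l)\,\omega^{j\cdot x+l\cdot y}, \label{M}
\ee
where $j,l$ are integer vectors with components in $[-L,L]$. \emph{If $f$ is not identically zero, then}
\be
\rank M\ge(q/2)^r. \label{Mrank}
\ee

To see this, Fourier transform in the components of $x$ and $y$ beyond the $r$th, and keep one Fourier component on which $f$ is nonzero. This acts on rows and columns separately, so it cannot raise the rank. We may therefore assume that $x$ and $y$ have exactly $r$ components. Fourier transforming in $y$ gives
\be
M'(x,y')=\sum_l p_l(x)\,\delta(y'=x+l \bmod q),\qquad p_l(x)=\sum_jf(j,l)\,\omega^{j\cdot x}.
\ee
Let $l_*$ be the lexicographically largest $l$ for which $f(\cdot,l)\ne0$. Keep the rows $x$ and the columns $y'=x'+l_*$, with $x,x'$ in the box $\{L,\dots,q-1-L\}^r$. Nothing now wraps around modulo $q$, so the entry is $p_{l_*+x'-x}(x)$. It vanishes when $x'$ is lexicographically larger than $x$. The submatrix is triangular, and its rank is at least the number of nonzero diagonal entries $p_{l_*}(x)$.

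Up to a monomial, $p_{l_*}$ is a nonzero polynomial of degree at most $2L$ in each variable $\omega^{x_i}$. Each variable takes $q-2L$ distinct values in the box. A nonzero polynomial in one of the variables vanishes on at most $2L$ of them. By induction on the number of variables, $p_{l_*}$ is nonzero on at least $(q-4L)^r\ge(q/2)^r$ points. This proves \eqref{Mrank}.

\subsection{A network of phases}

We now build a network all of whose outputs have the form \eqref{M}. Set $m=c+1$.

Edges that join two terminals directly can be removed first. An edge from $A$ to $B$ multiplies the Schmidt rank by $D$ per copy and adds one to $w$. For an edge from $C$ to $A$ or $B$, we fix its indices to values on which $\phi$ has a nonzero component, which cannot raise the rank. So we assume that there are no such edges. Removing them may lower $c$, but we will only use $m\ge c$.

\paragraph{Strands.} Replace each edge at $C$ by $m+1$ parallel strands, and every other edge by $m$ strands. Suppose that a nonempty set $U$ of bulk vertices has $e$ edges going to $C$. By \eqref{wedge}, at least $m(e+1)\ge(m+1)e$ other strands leave it. So the strands at $C$ are still a minimal cut. Menger's theorem then gives two families of simple paths through the bulk, with the paths of each family using disjoint strands:
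\begin{itemize}
\item $mw$ paths from $A$ to $B$;
\item $(m+1)c$ paths from $C$ to $A$ or $B$, one starting on each strand of $C$.
\end{itemize}

\paragraph{A quadratic form.} To each bulk vertex $u$ assign a symmetric matrix $Q_u$, indexed by the strands at $u$. Let $Q=\sum_uQ_u$. Call the set of internal strands $I$ and the set of strands at terminals $\partial$, and define
\be
R=Q_{\partial\partial}-Q_{\partial I}Q_{II}^{-1}Q_{I\partial}.
\ee
We want integer matrices $Q_u$ such that
\be
\det Q_{II}\neq0,\qquad \rank R_{A,B}\ge mw,\qquad R_{A\cup B,\,C}\ \text{is injective}. \label{conds}
\ee

For either family of paths, let $X$ be the set of first strands and $Y$ the set of last strands. When $Q_{II}$ is invertible,
\be
\det Q_{X\cup I,\,Y\cup I}=\pm\det Q_{II}\,\det R_{X,Y}. \label{minor}
\ee
The left side is a polynomial in the entries of the $Q_u$, and it is not the zero polynomial. Indeed, put $1$ in the entries that link consecutive strands of a path, put $1$ on the diagonal of $Q$ for each internal strand that the family does not use, and put $0$ elsewhere. The matrix splits into blocks. A path $e_0,\dots,e_\ell$ gives a block with rows $e_0,\dots,e_{\ell-1}$ and columns $e_1,\dots,e_\ell$, which is triangular with unit diagonal.

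The polynomial $\det Q_{II}$ is also nonzero, since we may take $Q_{II}=1$. The product of these three nonzero polynomials is nonzero at some integer point, and there \eqref{conds} holds. In this way a single $Q$ serves both families of paths. We fix it once and for all, independently of $D$.

\paragraph{The tensors.} By Bertrand's postulate we can choose a prime with
\be
\tfrac12D^{1/m}\le q\le D^{1/m}.
\ee
Give each strand a variable $\xi\in\mathbb Z_q$, and put at $u$ the tensor $\omega^{\xi^TQ_u\xi/2}$. Rational numbers in exponents are read modulo $q$. Only finitely many fixed nonzero rational numbers occur, as entries or as determinants, and for large $D$ they are all invertible modulo $q$. Completing the square in the internal variables leaves a Gauss sum of modulus $q^{|I|/2}$, multiplying
\be
\omega^{\xi_\partial^TR\,\xi_\partial/2}.
\ee

Make invertible rational changes of variables $\xi_A\to x$ and $\xi_B\to y$ that turn $\xi_A^TR_{A,B}\,\xi_B$ into $x_1y_1+\dots+x_ry_r$, where $r\ge mw$. Apart from phases that depend on just one of $x$, $y$, $\xi_C$, the wavefunction is
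\be
\omega^{x_1y_1+\dots+x_ry_r}\;\omega^{(x,y)\cdot J\xi_C}. \label{wave}
\ee
By \eqref{conds}, $J$ is an injective rational matrix.

It remains to make the shifts small, and this is the purpose of the extra strand. Let $N$ be a common denominator of $J$. Let $\kappa\ge8$ be at least eight times the largest absolute row sum of $NJ$. We allow only the values
\be
\xi_C=N\sigma,\qquad \sigma_i\in\{0,1,\dots,\lfloor q/\kappa\rfloor\}.
\ee
Distinct $\sigma$ then give distinct integer vectors $NJ\sigma$, with components in $[-L,L]$. Each edge at $C$ still has at least
\be
(q/\kappa)^{m+1}\ge D^{1+1/m}/(2\kappa)^{m+1}
\ee
allowed values. This exceeds $D$ for large $D$, and we keep $D$ of them. Every other edge has $q^m\le D$ values, and we pad the tensors with zeros. We now have tensors on the original graph, with all bond dimensions equal to $D$.

Take $n$ copies and any $\phi\ne0$. By \eqref{wave}, $V^{\otimes n}\phi$ is locally equivalent to a matrix of the form \eqref{M}, with $nr$ in place of $r$. The coefficients $f$ are the components of $\phi$ times nonzero factors, so $f\neq0$. Hence the Schmidt rank is at least
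\be
(q/2)^{nmw}\ge(D/4^m)^{nw}.
\ee
This completes the proof of \eqref{rank}.

\section{Imperfect Bridges}

A rank counts small Schmidt coefficients along with large ones. One might worry that a bridge becomes cheap as soon as Alice and Bob tolerate an error. The relevant quantities are now $E_F$, the least average entanglement entropy in a decomposition of $\rho$ into pure states, and $E_C=\lim\frac1nE_F(\rho^{\otimes n})$ \cite{HHT}. The procedure of the last section shows that $E_C\le E_F\le w\log D$. For a lower bound we need a different argument.

\subsection{A test on two copies}

We will bound the entropy by the purity, as was done for the antisymmetric state in \cite{CSW}. Let $F_A$ swap two copies of $A$, and define
\be
\mathcal O=(V^\dagger\otimes V^\dagger)\,F_A\,(V\otimes V),\qquad h=D^{2c}\,\|\mathcal O\|/Z^2 .
\ee
The operator $\mathcal O$ is Hermitian and acts on two copies of the radiation. For $n$ bridges it is replaced by $\mathcal O^{\otimes n}$, so $h$ is replaced by $h^n$.

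In this subsection we rescale $V$ so that $Z=1$. Consider any decomposition $\rho=\sum_i|\psi_i\rangle\langle\psi_i|$, with weights $p_i=\|\psi_i\|^2$. Applying the pseudoinverse of $V$ gives vectors $\phi_i$ with $\psi_i=V\phi_i$, such that $\sum_i|\phi_i\rangle\langle\phi_i|$ is a projector. Writing $\psi_{i,A}=\tr_B|\psi_i\rangle\langle\psi_i|$, we have
\be
\sum_i\|\phi_i\|^2\le D^c,\qquad \tr\psi_{i,A}^2=\langle\phi_i\phi_i|\mathcal O|\phi_i\phi_i\rangle\le\|\mathcal O\|\,\|\phi_i\|^4 . \label{pur}
\ee
The entropy of a state is at least minus the logarithm of its purity. By concavity of the logarithm, the average entanglement entropy is at least
\be
-\log\|\mathcal O\|-2\sum_ip_i\log\frac{\|\phi_i\|^2}{p_i}\;\ge\;-\log\|\mathcal O\|-2\log D^c=-\log h .
\ee
Applying this to $n$ copies, we conclude that
\be
E_C\ge-\log h. \label{ECh}
\ee

The same number controls large errors. Suppose that Alice and Bob start from Schmidt rank $K$ and produce $\rho'=\sum_i|\theta_i\rangle\langle\theta_i|$, where each $\theta_i$ has Schmidt rank at most $K$. By Uhlmann's theorem the fidelity $\mathcal F=\|\sqrt\rho\sqrt{\rho'}\|_1$ equals $\sum_i\langle\theta_i|\psi_i\rangle$ for some decomposition of $\rho$. The $K$ largest eigenvalues of $\psi_{i,A}$ add up to at most $(K\tr\psi_{i,A}^2)^{1/2}$. So \eqref{pur} gives
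\be
|\langle\theta_i|\psi_i\rangle|\le(K\|\mathcal O\|)^{1/4}\,\|\theta_i\|\,\|\phi_i\| .
\ee
Summing with the Cauchy-Schwarz inequality, and again passing to $n$ copies, we find
\be
\mathcal F(\rho^{\otimes n},\rho')^4\le K\,h^n . \label{strong}
\ee

\subsection{Domain walls}

Now we estimate $h$, returning to the original normalization of $V$. For even $k$ we have $\|\mathcal O\|^k\le\tr\mathcal O^k$. This trace involves $2k$ replicas, which we label by $p=(j,\pm)$ with $j\in\mathbb Z_k$. We call $j$ the column of $p$. The boundary conditions in \eqref{wick} are
\be
\pi_A(j,\pm)=(j,\mp),\qquad \pi_B(j,\pm)=(j,\pm),\qquad \pi_C(j,\pm)=(j+1,\pm).
\ee
We claim that every configuration obeys
\be
\mathcal E[g]\ge k\,t+(k-2)\,c . \label{energy}
\ee
For $k=2$ this is the result of \cite{PWW} on the four replica invariant. To bound a norm we need it for large $k$.

Each replica $p$ assigns a color to a permutation. Let $\ell_p(g)=B$ if $g(p)=p$, let $\ell_p(g)=A$ if $g(p)$ is the other replica in the same column, and let $\ell_p(g)=C$ otherwise. In appendix \ref{perm} we construct a function $\chi$ with $\chi(\pi_A)=\chi(\pi_B)=0$ and $\chi(\pi_C)=k-2$, such that
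\be
d(g,g')\;\ge\;\tfrac12\,\#\{p:\ell_p(g)\neq\ell_p(g')\}+|\chi(g)-\chi(g')| . \label{key}
\ee
Sum this over the edges of the network. Each of the $2k$ replicas colors the vertices, giving every terminal its own color, and so contributes at least $t/2$. By \eqref{level}, the last term contributes at least $(k-2)c$. This proves \eqref{energy}.

There are at most $(2k)^{2kv}$ configurations, so
\be
\av\big(D^{2c}\|\mathcal O\|\big)^k\le(2k)^{2kv}\,D^{2c}\,D^{-k(t-c)} .
\ee
Choose $k=2\lceil\log D\rceil$, so that $D^{2c/k}\le e^c$. By Markov's inequality, $D^{2c}\|\mathcal O\|$ exceeds $e$ times the $k$th root of the right side with probability at most $e^{-k}$. Also $Z\ge1/2$ with probability $1-O(1/D)$. Therefore, \emph{with probability $1-O(1/D)$,}
\be
h\le4e^{c+1}\big(4\lceil\log D\rceil\big)^{2v}\,D^{-(t-c)} . \label{hbound}
\ee
Together with \eqref{ECh} this proves \eqref{two}. By \eqref{strong}, if Alice and Bob spend less than $(t-c-\epsilon)\log D$ per copy, for a fixed $\epsilon>0$, their fidelity tends to zero at large $D$. This is so even for a single copy.

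\subsection{When the bounds meet}

The two sides of \eqref{two} agree at leading order whenever $t=c+w$, that is, whenever the minimal surface of $C$ and the cross section together form a minimal three-way cut. Then
\be
E_F=w\log D-O(\log\log D),\qquad E_C=w\log D-O(\log\log D).
\ee
For such networks this proves the proposal of \cite{MY1}, and shows that joint preparation saves nothing at leading order.

A single tensor with $a,b,c$ legs obeying strict triangle inequalities models a wormhole with three mouths. It has $w=\min(a,b)$ and $t-c=\min(a,b,a+b-c)$, so the bounds meet when $c\le\max(a,b)$. For the evaporating black holes, \eqref{example} shows that they meet when $r\le s/3$. Until a third of the entropy has been radiated, the price of the pair is the present horizon area of either black hole.

In the remaining cases a better estimate of $\|\mathcal O\|$ is not to be expected. For $k=2$ the three boundary permutations are at distance two from each other, so a minimal three-way cut contributes $D^{-2t}$ to $\av\tr\mathcal O^2$. Since $\mathcal O$ acts in dimension $D^{2c}$, the mean square of $D^{2c}\|\mathcal O\|$ is at least $D^{-2(t-c)}$.

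\section{Implications for Monogamy}

The firewall paradox \cite{AMPS} rests on the monogamy of entanglement. A measure which is monogamous for all states is the squashed entanglement \cite{CW,KW},
\be
E_{sq}=\tfrac12\inf I(A:B|E),\qquad I(A:B|E)=S_{AE}+S_{BE}-S_{ABE}-S_E .
\ee
The infimum runs over all finite dimensional extensions of $\rho$. Equivalently, $E$ is anything Charlie can produce from the radiation with a quantum computer. It need not have a geometric description.

Let $\Gamma$ denote the transpose on $B$. Lami \cite{Lami} showed that $E_{sq}$ is at least the entanglement distillable by PPT operations. We use the following single copy form of this relation. If $T$ is an operator on $AB$ with $0\le T\le1$ and $\|T^\Gamma\|\le\lambda$, then every extension obeys
\be
\tfrac12I(A:B|E)\ge\tr(T\rho)\,\log\frac1\lambda-\log3 . \label{cmi}
\ee
We also need two norm estimates, closely related to the spectra found in \cite{RTN,DQW}. With probability $1-O(D^{-1/2})$,
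\be
\|\rho\|\le\Big(1+O\big(\tfrac1{\log D}\big)\Big)D^{-c},\qquad \|\rho^\Gamma\|\le O\big((\log D)^v\big)\,D^{-(a+b+c)/2}. \label{norms}
\ee
Both \eqref{cmi} and \eqref{norms} are proved in appendix \ref{transp}.

Take $T=\rho/\|\rho\|$. The rank of $\rho$ is at most $D^c$, so $\|\rho\|\ge\tr\rho^2\ge D^{-c}$. Then $\tr T\rho\ge1-O(1/\log D)$, and we may take $\lambda=O((\log D)^v)D^{-(a+b-c)/2}$. Thus, for every $E$,
\be
I(A:B|E)\ge(a+b-c)\log D-O(\log\log D).
\ee
On the other hand $S_A\le a\log D$, $S_B\le b\log D$ and $S_{AB}\ge-\log\|\rho\|$. So the trivial extension gives $I(A:B)\le(a+b-c)\log D+o(1)$. This proves \eqref{three}. The result can also be written as
\be
I(B:A)+I(B:E)\le I(B:AE)+O(\log\log D).
\ee
This is the monogamy of mutual information, which was shown in \cite{HHM} when $E$ is a boundary region. We see that it survives anything Charlie does to the radiation.

The number of Bell pairs that can be recovered by LOCC is bounded by $E_{sq}$ \cite{CW}. So whenever $2t>a+b+c$, building a bridge and taking it apart again loses entanglement of order $1/G_N$. The evaporating black holes with $r\le s/3$ cost $(s-r)\log D$ and return at most $(s-2r)\log D$, at leading order.

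\section{Conclusion}

In random tensor networks, ER = EPR holds for mixed states in an operational sense. Two black holes are joined by a bridge precisely when it takes of order $1/G_N$ Bell pairs to prepare them. If they are to be prepared exactly, the number is the area of the narrowest cross section. Charlie cannot lower the Schmidt rank below this value, at leading order, by any measurement of the radiation.

If errors are allowed, the price lies between $t-c$ and $w$, and we have determined it only when these agree. For one copy of one tensor $E_F$ is always given by $w$ \cite{HLW}. It is natural to expect the same of $E_F$ and $E_C$ in general. A failure would need states of the radiation that leave the Schmidt rank nearly maximal but concentrate the weight on a small fraction of the coefficients. We have not excluded such states. Nor have we said anything about what an observer who enters the bridge would see.

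\appendix

\section{An inequality for permutations}\label{perm}

Here we prove \eqref{key}. To a permutation $g$ associate a directed graph on the $k$ columns, with one arc from the column of $p$ to the column of $g(p)$ for each replica $p$. This arc is a loop unless $\ell_p(g)=C$. Every column has two arcs entering and two leaving, so the arcs can be partitioned into closed directed trails. Let $\mu(g)$ be the largest possible number of trails, and let $\nu(g)$ be the number of arcs that are not loops. Define
\be
\chi(g)=2k-\mu(g)-\tfrac12\nu(g).
\ee
For $\pi_A$ and $\pi_B$ all arcs are loops, and $\chi=0$. For $\pi_C$ every closed trail winds around all $k$ columns, so $\mu=2$, $\nu=2k$ and $\chi=k-2$.

The right side of \eqref{key} obeys the triangle inequality. It is therefore enough to show that it is at most one when $g'$ is obtained from $g$ by exchanging two images. This replaces two arcs $\alpha\to\beta$, $\alpha'\to\beta'$ by $\alpha\to\beta'$, $\alpha'\to\beta$.

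If $\alpha=\alpha'$ or $\beta=\beta'$, the directed graph is unchanged. So is $\chi$, and at most two colors change, as required.

Suppose then that $\alpha\ne\alpha'$ and $\beta\neq\beta'$. If one of the old arcs is a loop, neither of the new ones is. Exchanging $g$ and $g'$ if necessary, we may assume that the new arcs are not loops and that $\eta\in\{0,1,2\}$ of the old ones are. Exactly $\eta$ colors change, and $\nu$ increases by $\eta$. With $\Delta=\mu(g')-\mu(g)$, we must show that $\eta/2+|\Delta+\eta/2|\le1$, or
\be
-1\le\Delta\le1-\eta . \label{delta}
\ee

A partition into trails assigns a successor to each arc. When we exchange the heads of two arcs, we can exchange their successors too, and obtain a partition of the other graph. Either one trail splits in two, or two trails merge into one that contains both arcs. Applying this to an optimal partition for $g$ gives $\Delta\ge-1$.

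Now apply it to an optimal partition for $g'$. If a trail splits, then $\mu(g)\ge\mu(g')+1$, which is enough. If two trails merge, the merged trail contains both old arcs. Each of the $\eta$ loops can be removed from it and made into a trail of its own, and the remainder is not empty. For $\eta=1$ it contains the other old arc. For $\eta=2$ it contains arcs leading from $\alpha$ to $\alpha'$. Hence $\mu(g)\ge\mu(g')-1+\eta$, which completes the proof of \eqref{delta}.

\section{The partial transpose}\label{transp}

\subsection{Conditional mutual information}

We first prove \eqref{cmi}. We may assume $0<\lambda\le1$, since otherwise it follows from strong subadditivity. By continuity we may assume that $\rho_{ABE}$ is invertible.

For operators $X$ on $AE$, $Y$ on $BE$ and $G$ on $AB$, writing out the indices gives
\be
\langle ije|YGX|i'j'e'\rangle=\sum_{\alpha,\beta}\langle ij'|G^\Gamma|\alpha\beta\rangle\,\langle\alpha je|YX|i'\beta e'\rangle .
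\ee
So in the Hilbert-Schmidt norm,
\be
\|YGX\|_2\le\|G^\Gamma\|\,\|YX\|_2 . \label{hs}
\ee
Set $G=T+\lambda^z(1-T)$, $Y=\rho_{BE}^{z/2}\rho_E^{-z/2}$ and $X=\rho_{AE}^{z/2}$. The function
\be
\Phi(z)=\tr\big[\rho_{ABE}^{1-z/2}\,YGX\big]
\ee
is analytic and bounded on the strip $0\le\operatorname{Re}z\le1$.

On $\operatorname{Re}z=0$ the operators $X,Y$ are unitary and $\|G\|\le1$, so $|\Phi|\le1$. On $\operatorname{Re}z=1$ we have $\|G^\Gamma\|\le3\lambda$ and $\|\rho_{ABE}^{1-z/2}\|_2=1$. There we also have
\be
\|YX\|_2^2=\tr\big[\rho_E^{-\bar z/2}\rho_{BE}\,\rho_E^{-z/2}\rho_{AE}\big]=\tr\rho_E=1,
\ee
so \eqref{hs} gives $|\Phi|\le3\lambda$. By Hadamard's three lines theorem, $|\Phi(\theta)|\le(3\lambda)^\theta$ for $0\le\theta\le1$. Since $\Phi(0)=1$, we may compare derivatives at zero:
\be
\Phi'(0)=-\tfrac12I(A:B|E)+(1-\tr T\rho)\log\lambda\;\le\;\log(3\lambda).
\ee
This is \eqref{cmi}.

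\subsection{Two norms}

We now prove \eqref{norms}. By Chebyshev's inequality, $|Z-1|\le D^{-1/4}$ with probability $1-O(D^{-1/2})$, so we can work with $VV^\dagger$ in place of $\rho$. Let $\tau$ be a cycle of length $k$.

For $\tr(VV^\dagger)^k$ the boundary conditions are $\pi_A=\pi_B=\tau$ and $\pi_C=1$. Apply \eqref{level} to $f(u)=d(g_u,\tau)$, which lies between $0$ and $k-1$. By \eqref{wedge}, every level set that contains a bulk vertex costs at least one extra edge. Thus $\mathcal E\ge(k-1)c+\max f$, where the maximum is over bulk vertices and is at least their average. At most $k^{2j}$ permutations lie at distance $j$ from $\tau$. For $k=\lceil\log^2D\rceil$ and large $D$ this gives
\be
\av\tr(VV^\dagger)^k\le D^{-(k-1)c}\Big(\sum_{j\ge0}k^{2j}D^{-j/v}\Big)^v\le2^vD^{-(k-1)c}.
\ee
So $\|VV^\dagger\|\le(2^vD^{c+1})^{1/k}D^{-c}$ with probability at least $1-1/D$. This is the first estimate.

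For the partial transpose take $k=2\lceil\log D\rceil$. The boundary conditions are $\pi_A=\tau$, $\pi_B=\tau^{-1}$ and $\pi_C=1$, at mutual distances at least $k-2$. For each terminal $X$ let
\be
f_X(g)=\max\big(0,\;k/2-1-d(g,\pi_X)\big).
\ee
The supports of these three functions are at distance at least two from each other. A transposition therefore changes at most one of them, by at most one. Adding the three versions of \eqref{level} gives $\mathcal E\ge(k/2-1)(a+b+c)$. There are at most $k^{kv}$ configurations, and Markov's inequality gives the second estimate, just as it gave \eqref{hbound}.

\section{The region outside the wedge}\label{outside}

Consider a general network in which $C$ has a unique minimal cut, with $c$ edges. The part on the $AB$ side of the cut obeys \eqref{wedge} and defines our map $V$, with $\av V^\dagger V=D^{-c}\,1$. The state of $AB$ in the full network is proportional to $V\Omega V^\dagger$. Here $\Omega\ge0$ comes from the other side, is independent of $V$, and is normalized so that $\av\Omega=1$. This state is supported in the range of $V$, so \eqref{rank} and the lower bound in \eqref{one} apply to it directly.

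Since the minimal cut is unique, \eqref{wick} with two replicas gives $\av\tr\Omega^2=D^c(1+O(1/D))$. Hence
\be
\av\|V\Omega^{1/2}-V\|_2^2=D^{-c}\,\av\tr(\Omega^{1/2}-1)^2\le D^{-c}\,\av\tr(\Omega-1)^2=O(1/D).
\ee
The operators $V\Omega^{1/2}$ and $V$ are purifications of the two states, up to normalization. So the states are within trace distance $\epsilon=O(D^{-1/4})$ with probability $1-O(D^{-1/2})$. In total dimension $\mathcal D$, such a change moves $E_F$, $E_C$ and $E_{sq}$ by at most $O(\sqrt\epsilon\,\log(\mathcal D/\epsilon))$ \cite{CW,Cont}. As $\mathcal D$ is a fixed power of $D$, this tends to zero, and \eqref{two} and \eqref{three} carry over up to $o(1)$. The upper bound in \eqref{one} becomes the statement that Schmidt rank $D^w$ suffices to prepare the state to within $\epsilon$.

\end{document}
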